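# Recovering singular cotangent bundle reductions from Lie–Rinehart data and from the orbit space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a principal action of $G$ on $Q$, Huebschmann, Perlmutter and Ratiu recover the Poisson space $T^*Q/G$ from the Lie–Rinehart algebra of invariant vector fields. Their description fails for non-free actions. We extend it by passing to double duals, and determine exactly when the extended description holds. At zero momentum we show, for every proper action, that the smooth orbit space $Q/G$ determines the reduced cotangent bundle up to a canonical stratum-preserving homeomorphism. This homeomorphism is a Poisson diffeomorphism for a large class of actions, including all actions whose orbit space has no boundary. For that class this proves a conjecture of Lerman, Montgomery and Sjamaar.

## 1. Introduction

Let a Lie group $G$ act properly on a second countable manifold $Q$. Assume that $X=Q/G$ is connected, of dimension $n$. Put
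$$A=C^\infty(Q)^G,\qquad L=\mathfrak X(Q)^G .$$
Let $X_0\subset X$ be the principal stratum and $Q_0$ its preimage. Let $\mathcal P^k$ be the $A$-module of invariant smooth functions on $T^*Q$ that are homogeneous polynomials of degree $k$ on the fibres. These are the invariant symmetric contravariant $k$-tensors.

Let $J$ be the momentum map and $M=J^{-1}(0)/G$. The Poisson algebra $C^\infty(M)$ consists of the restrictions of invariant smooth functions on $T^*Q$. The space $M$ is stratified by symplectic manifolds [SL] and contains $T^*X_0$ as a dense open subset. A *diffeomorphism* between quotient spaces is a homeomorphism that identifies their algebras of smooth functions.

### Previous results

* For principal actions, [HPR] identifies $\bigoplus_k\mathcal P^k$ with the tautological Poisson algebra $\operatorname{Sym}_AL$. It computes the bracket from the extension $0\to L'\to L\to\operatorname{Der}A\to0$, and gives non-free examples where this description fails. Actions with one orbit type are treated in [HR, PR]. The stratification of $M$ is described in [PRS].
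* Lerman, Montgomery and Sjamaar conjectured that proper actions with diffeomorphic orbit spaces have Poisson diffeomorphic spaces $M$ [LMS, Conjecture 3.7]. Chen and Ou [CO] proved this for the pair formed by a polar action and the Weyl group action on its section, using [Te, Me].
* Schwarz [S2] proved that vector fields on $X$ tangent to the strata lift to invariant vector fields on $Q$.
* For 2-large complex algebraic actions, the Hamiltonian reduction is normal and equals the affine closure of the cotangent bundle of the smooth locus of the quotient. See Fu and Liu [FL], building on [S4, HSS]. Normality is also known for quivers [CB] and for certain polar representations [BLLT].

### New results

A *boundary point* of $X$ is a point of a stratum of dimension $n-1$. Its slice representation is $\mathbb R^{n-1}\oplus\mathbb R^{m+1}$, where the isotropy group acts trivially on the first summand and transitively on the unit sphere of the second. We call $m$ the *multiplicity*. An action is **mild** if every boundary point has multiplicity at most $1$.

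Every action whose orbit space has no boundary points is mild. This includes all representations with 2-large complexification. Every action whose isotropy groups have abelian identity components is mild. So is the action of $SO(3)$ on $(\mathbb R^3)^j$ for $j\ge2$.

The first theorem extends the description in [HPR]. A star denotes the $A$-dual.

**Theorem A.** *Suppose that $Q$ is connected and the action is effective. The following are equivalent.*

1. *The principal isotropy group is trivial and $X$ has no boundary points.*
2. *For every $k$, the natural map $\operatorname{Sym}^k_AL\to\mathcal P^k$ extends to an isomorphism of $A$-modules $(\operatorname{Sym}^k_AL)^{**}\to\mathcal P^k$.*

*If two actions satisfy these conditions, every isomorphism of their Lie–Rinehart algebras induces a Poisson diffeomorphism $T^*Q/G\to T^*Q'/G'$.*

For a free action $L$ is finitely generated and projective, and we recover [HPR]. In general the bracket is the continuous extension of their formula over $X_0$. The last assertion fails if boundary points are allowed (see the end of §8).

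Our main results concern $M$. Near a boundary point, $X$ is a half-space with coordinates $(y,u)$, where $u$ is the squared norm on $\mathbb R^{m+1}$. Let $\mathcal S^k(X)$ be the space of smooth symmetric contravariant $k$-tensors $b$ on $X_0$ satisfying two conditions.

* **(S1)** For all $a_1,\dots,a_k\in A$, the function $b(da_1,\dots,da_k)$ extends to an element of $A$.
* **(S2)** Near each boundary point, if $b=\sum b_{j\beta}(y,u)\,p_u^jp_y^\beta$, then $u^{\lceil j/2\rceil}$ divides $b_{j\beta}$.

This space depends only on $X$ and its smooth functions (§7). Let $\mathcal R^k$ be the image of $\mathcal P^k$ in $C^\infty(M)$. Consider the condition

$$(\star)\qquad\text{every slice representation is mild or polar.}$$

Every mild action satisfies $(\star)$.

**Theorem B.** *For every proper action, $\mathcal R^k\subset\mathcal S^k(X)$, and every element of $\mathcal S^k(X)$ extends continuously from $T^*X_0$ to $M$. Under $(\star)$ we have $\mathcal R^k=\mathcal S^k(X)$ for all $k$.*

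In particular, if $X$ has no boundary points, every symmetric multiderivation of $A$ lifts to an invariant smooth tensor on $Q$.

**Theorem C.** *Let $\phi:Q/G\to Q'/G'$ be a diffeomorphism between the orbit spaces of two proper actions.*

1. *The cotangent lift of $\phi|_{X_0}$ extends uniquely to a homeomorphism $\Phi:M\to M'$. It maps symplectic strata onto symplectic strata.*
2. *If both actions satisfy $(\star)$, then $\Phi$ is a Poisson diffeomorphism. This holds in particular whenever $Q/G$ has no boundary points.*

The main algebraic input is a normality theorem with no largeness hypothesis (Theorem 3).

We do not prove the Lerman–Montgomery–Sjamaar conjecture in full. The smoothness of $\Phi$ remains open when some non-polar slice representation has a boundary point of multiplicity at least $2$.

## 2. Preliminaries

We allow complex-valued functions when convenient. Real statements follow by taking real parts.

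Let a compact group $K$ act orthogonally on $V$, and put $n=\dim V/K$. Write
$$W=V_{\mathbb C},\quad \Gamma=K_{\mathbb C},\quad B=\mathbb C[W]^\Gamma,\quad \pi:W\to Z=\operatorname{Spec}B .$$
The variety $Z$ is normal of dimension $n$. Define $\mu(x,p)(\xi)=\langle\xi x,p\rangle$ for $\xi\in\mathfrak k$, and extend it complex bilinearly. Let $\Lambda\subset V\times V$ be its real zero set. The slice at $v\in V$ is the $K_v$-module $V_v=(\mathfrak kv)^\perp$.

We use the following standard results.

**Tubes.** Every orbit in $Q$ has a neighbourhood $G\times_KV$. The corresponding open subsets of $X$ and $M$ are $V/K$ and $\Lambda/K$. The smooth functions on $\Lambda/K$ are the restrictions of $C^\infty(V\times V)^K$. A $K$-invariant contravariant tensor on $V$ induces a $G$-invariant one on the tube. There are invariant partitions of unity.

**Smooth invariants** [S1, Po]. Generators of $\mathbb R[V]^K$ embed $V/K$ as a closed subset of a Euclidean space, and every smooth invariant is a smooth function of them. The smooth equivariant maps from $V$ to a representation are generated over $C^\infty(V)^K$ by the polynomial ones.

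**Malgrange's theorem** [Ma, Ch. VI; To, Ch. VI]. A finite linear system on $V$ with polynomial coefficients and smooth right-hand side has a smooth solution if it has a formal solution at every point.

**Kempf–Ness** [KN, S3]. If $(x,p)\in\Lambda$, the orbit $\Gamma(x+ip)$ is closed and its stabilizer is $(K_x\cap K_p)_{\mathbb C}$. The map $(x,p)\mapsto\pi(x+ip)$ induces a homeomorphism $\Lambda/K\to Z(\mathbb C)$.

**Luna's slice theorem** [Lu]. Étale locally on $Z$, the $\Gamma$-variety $W$ is induced from the slice representation at a closed orbit. The stabilizer types of closed orbits divide $Z$ into finitely many irreducible strata.

For $(x,p)\in\Lambda$ and small $t\ne0$ we have $K_x\cap K_p=K_{x+tp}$. Hence every stratum of $Z$ contains a point $\pi(v)$ with $v\in V$, and its slice representation is $(V_v)_{\mathbb C}$.

Let $Z_0$ be the open stratum and $W_0=\pi^{-1}(Z_0)$. The map $W_0\to Z_0$ is smooth and its fibres are orbits. Let $Z_1$ be the open union of the strata of codimension at most one.

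### The algebra $R$

Let $R=R(V)$ be the algebra of restrictions to $\Lambda$ of elements of $\mathbb C[W\times W]^\Gamma$. Grade it by the degree in $p$. Each $R^k$ is a finite module over $R^0=B$.

The pairs $(x,p)$ with $x$ principal are dense in $\Lambda$. Indeed, in a tube the point $(0,p)$ is a limit of points $(tp',p')$ with $p'$ principal. These pairs are also Zariski dense in $\mu^{-1}(0)\cap(W_0\times W)=\pi^*T^*Z_0$.

Thus $R$ is a Poisson subalgebra of $\mathcal O(T^*Z_0)$ and a domain of dimension $2n$. Moreover, $R^k$ consists of the projections to $Z_0$ of the invariant polynomial symmetric $k$-tensors on $W$.

By this last description and Luna's theorem, $R$ agrees étale locally over $Z$ with the algebra of the slice representation. If $V_v=\mathbb R^a\oplus V'$ with trivial action on $\mathbb R^a$, that algebra is
$$R(V_v)=\mathcal O(T^*\mathbb C^a)\otimes R(V').\tag{1}$$

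At a boundary point, the zero set for $V'=\mathbb R^{m+1}$ consists of the $K_v$-translates of the pairs $(se,p_se)$, where $e$ is a fixed unit vector. The invariants restrict to exactly the even polynomials in $(s,p_s)$. Since $u=s^2$ and $p_s=2sp_u$,
$$R(V_v)=\mathbb C[y,p_y,u,up_u,up_u^2].\tag{2}$$
This ring is normal. It is free over $\mathbb C[y,u]$ with basis $u^{\lceil j/2\rceil}p_u^jp_y^\beta$.

## 3. A weight inequality

For $\lambda\in\mathfrak k$ put
$$\Delta_V(\lambda)=\operatorname{tr}|\lambda_V|-\operatorname{tr}|\operatorname{ad}\lambda|,$$
where $\operatorname{tr}|\cdot|$ is the sum of the absolute values of the complex eigenvalues. Inequalities for this function occur in work of Gaiotto–Witten [GW] and Benoist–Kobayashi [BK].

Suppose that $K_1\subset K$ is closed and $V\cong\mathfrak k/\mathfrak k_1\oplus\mathbb R^a\oplus V_1$ as a $K_1$-module. Then the function of the $K_1$-module $V_1$ satisfies
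$$\Delta_{V_1}=\Delta_V|_{\mathfrak k_1}.\tag{3}$$

Mildness passes to slices and is unaffected by trivial summands. For $w\ne0$, the slice $V_w$ contains the trivial summand $\mathbb Rw$. So in an induction on $\dim V$, we may assume that the next two statements hold for all $V_w$ with $w\neq0$.

The first is a case of Wilking's isotropy lemma [Wi]. We include a linear proof.

**Lemma 1.** *If $V$ is mild and $H$ is a principal isotropy group, then $H^0$ acts trivially on $V$.*

*Proof.* If $n\le1$, mildness gives $\dim V\le2$ and the claim is clear. Let $n\ge2$ and $H=K_v$, with $v\neq 0$. Choose $p\in V_v$ independent of $v$.

The group $H$ fixes $V_v$ pointwise, so $U=(V^{H^0})^\perp$ lies in $\mathfrak kv$. Choose an $H^0$-submodule $\mathfrak m\subset\mathfrak k$ that $\xi\mapsto\xi v$ maps isomorphically onto $U$. Since $H$ fixes $p$, the rule $\xi v\mapsto\xi p$ for $\xi\in\mathfrak m$ is an endomorphism of $U$. It is symmetric, because
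$$\langle\xi p,\eta v\rangle-\langle\eta p,\xi v\rangle=-\langle p,[\xi,\eta]v\rangle=0 .$$

Suppose $U\ne0$, and let $c$ be a real eigenvalue. Then $w=p-cv\neq0$ is killed by some nonzero $\xi\in\mathfrak m$. We have $v\in V_w$ and $H\subset K_w$, so $H=(K_w)_v$ is a principal isotropy group of $V_w$. By induction, $H^0$ acts trivially on $V_w$. But $\xi\in\mathfrak k_w$, so $V_w$ contains the nonzero vector $\xi v\in U$. This is a contradiction. ∎

**Proposition 2.** *If $V$ is mild and $K$ acts with finite kernel, then $\Delta_V(\lambda)>0$ for all $\lambda\ne0$.*

*Proof.* By Lemma 1 the principal isotropy group is finite, so all slice representations have finite kernel. If $\lambda\ne0$ kills a vector $w\ne0$, then (3) and induction give $\Delta_V(\lambda)=\Delta_{V_w}(\lambda)>0$.

Suppose that $K$ has rank at least two, and let $\mathfrak t$ be a Cartan subalgebra. The nonzero weights of $W$ span $\mathfrak t^*$, so their kernels cut $\mathfrak t$ into pointed polyhedral cones. On each closed cone, $\operatorname{tr}|\lambda_V|$ is linear and $\operatorname{tr}|\operatorname{ad}\lambda|$ is subadditive. Thus $\Delta_V$ is superadditive there, and it suffices to check the extremal rays. Each such ray lies in the kernel of a weight, so it kills a nonzero vector. That case was treated above.

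For $\mathfrak k=0$ or $\mathbb R$ the claim is clear. It remains to consider $\mathfrak k=\mathfrak{su}(2)$, with $\lambda$ the coroot and no zero weight in $W$. All irreducible summands of $V$ are then quaternionic, so $\dim V$ is a positive multiple of $4$. The weights are nonzero integers, so $\Delta_V(\lambda)\ge\dim V-4$. If $\dim V=4$, then $V=\mathbb H$ and the origin is a boundary point of multiplicity $3$, which is excluded. ∎

## 4. Normality

We use Van den Bergh's theorem [VdB], in the form given in [SV, Theorem 4.4.3].

> Let $\Gamma$ be connected reductive, and let $2\rho$ be the sum of its positive roots. Let $N$ be a self-dual module with weights $\beta_i$. Assume that $N$ has a stable point, that is, a point with closed orbit and finite stabilizer. Put $\Sigma=\{\sum a_i\beta_i:-1<a_i\le0\}$. If $E$ is irreducible of highest weight $\chi$ and $\chi+2\rho\in\Sigma$, then $(\mathbb C[N]\otimes E^*)^\Gamma$ is a Cohen–Macaulay $\mathbb C[N]^\Gamma$-module.

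**Theorem 3.** *Suppose that $\Delta_V>0$ on $\mathfrak k\setminus0$, as holds for every faithful mild representation. Then*
$$C=\big(\mathbb C[W\times W]/(\mu)\big)^\Gamma$$
*is a normal Cohen–Macaulay domain, and $C=R$.*

*Proof.* The three ring-theoretic properties pass to invariants of a finite group, so in Steps 1–3 we assume that $K$ is connected. Put $r=\dim K$, $N=W\times W$ and $D=\mathbb C[N]^\Gamma$.

Apply (3) to a principal isotropy group $H$, for which $V_1=0$. It gives $\Delta_V\le0$ on $\mathfrak h$. So **positivity of $\Delta$ forces finite principal isotropy**. Hence $N$ has stable points, $n=\dim V-r$, and $\dim D=2n+r$.

*Step 1: the modules $F_j=(\mathbb C[N]\otimes\bigwedge^j\mathfrak k_{\mathbb C})^\Gamma$ are maximal Cohen–Macaulay or zero.*

The support function of $\overline\Sigma$ at $\lambda\in\mathfrak t$ is
$$\sum_i\max(0,-\beta_i(\lambda))=\operatorname{tr}|\lambda_V| .$$
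A weight $\chi$ of $\bigwedge^j\mathfrak k_{\mathbb C}$ is a sum of distinct roots, and so is $2\rho$. Any such sum is at most $\frac12\operatorname{tr}|\operatorname{ad}\lambda|$ at $\lambda$. Therefore
$$(\chi+2\rho)(\lambda)\le\operatorname{tr}|\operatorname{ad}\lambda|<\operatorname{tr}|\lambda_V|\qquad(\lambda\ne0).$$
So $\chi+2\rho$ lies in the interior of $\overline\Sigma$, which is contained in $\Sigma$. Since $\bigwedge^j\mathfrak k_{\mathbb C}$ is self-dual, Van den Bergh's theorem shows that $F_j$ is Cohen–Macaulay. It is also torsion-free, which gives the claim.

*Step 2: the non-stable locus of $\operatorname{Spec}C$ has dimension at most $2n-2$.*

Let $\zeta\in\mu^{-1}(0)\subset N$ have closed orbit and infinite stabilizer $\Gamma_1$. After conjugation, $\Gamma_1=(K_1)_{\mathbb C}$ with $K_1\subset K$. The tangent space $T=\mathfrak k_{\mathbb C}\zeta$ is isotropic for the symplectic form. Hence the $\Gamma_1$-module $N=W\oplus W$ contains $T\oplus T^*\cong T\oplus T$. Comparing multiplicities gives an isomorphism of real $K_1$-modules
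$$V\cong\mathfrak k/\mathfrak k_1\oplus\mathbb R^a\oplus V_1,\qquad V_1^{K_1}=0 .$$

By (3), $\Delta_{V_1}$ is positive, so $V_1$ has finite principal isotropy. Its orbits lie in spheres, so $\dim V_1>\dim K_1$. Therefore
$$a=n-(\dim V_1-\dim K_1)\le n-1 .$$

Let $e=\dim(\mathfrak k/\mathfrak k_1)^{K_1}$. This is the dimension of the group $\operatorname{Norm}_\Gamma(\Gamma_1)/\Gamma_1$. That group acts on the symplectic space $N^{\Gamma_1}$, of dimension $2e+2a$, with momentum map given by components of $\mu$. At points with stabilizer exactly $\Gamma_1$ it acts freely, so its momentum map is a submersion there. The closed orbits of this type in $\mu^{-1}(0)$ therefore form a set of dimension at most
$$(2e+2a)-e-e\le2n-2 .$$
There are finitely many types.

*Step 3: the Koszul complex.*

On the stable locus of $N$, the map $\mu$ is a submersion. The stable part of $\operatorname{Spec}C$ is therefore normal of dimension $2n$, and it is nonempty. By Step 2, $\operatorname{Spec}C$ has codimension $r$ in $\operatorname{Spec}D$.

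The invariant part of the Koszul complex of $\mu$ is
$$0\to F_r\to\dots\to F_1\to F_0=D .$$
Its zeroth homology is $C$, and all its homology is supported on $\operatorname{Spec}C$.

Suppose that the higher homology is nonzero, and localize at a minimal prime of its support. This prime has height at least $r$. So each localized $F_j$ has depth at least $r\ge j$, while the higher homology has finite length. The acyclicity lemma of Peskine and Szpiro [PS] says that such a complex has no higher homology, a contradiction.

Thus $F_\bullet$ resolves $C$. For each prime $\mathfrak p$ of $D$ in the support of $C$, the depth lemma gives
$$\operatorname{depth}C_{\mathfrak p}\ge\operatorname{ht}\mathfrak p-r\ge\dim C_{\mathfrak p}.$$
So $C$ is Cohen–Macaulay. Its spectrum is a cone, hence connected, hence equidimensional. By Step 2 and Serre's criterion $C$ is normal, and so it is a domain.

Finally, for any $K$, the map $C\to R$ is a surjection between domains of dimension $2n$. It is therefore an isomorphism. ∎

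**Corollary 4.** *If $V$ is mild or polar, then $R(V)$ is normal.*

*Proof.* In the mild case, replace $K$ by its image in $O(V)$ and apply Theorem 3.

In the polar case, let $\mathfrak a$ be a section, that is, a subspace meeting all orbits orthogonally. Let $\Pi$ be its finite Weyl group. Then $K(\mathfrak a\times\mathfrak a)$ is dense in $\Lambda$. The restriction $\mathbb R[V\times V]^K\to\mathbb R[\mathfrak a\times\mathfrak a]^\Pi$ is surjective by Tevelev and Mendes [Te; Me, Corollary 2]. So $R\cong\mathbb C[\mathfrak a_{\mathbb C}\times\mathfrak a_{\mathbb C}]^\Pi$, which is normal. ∎

## 5. The normalization of $R$

In this section and the next, $V$ is arbitrary. Let $\widetilde R=\bigoplus_k\widetilde R^k$ be the normalization of $R$. Put $Y=\operatorname{Spec}R$ and $\widetilde Y=\operatorname{Spec}\widetilde R$.

**Lemma 5.** *If $n\ge2$, the fibre of $Y\to Z$ over $\pi(0)$ has codimension at least two.*

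*Proof.* The group $SL_2(\mathbb R)$ acts on pairs $(x,p)$ by linear combinations and preserves $\Lambda$. So $SL_2=SL_2(\mathbb C)$ acts on $Y$ and on $\widetilde Y$. The action is generated by the Hamiltonians $\langle x,x\rangle$, $\langle x,p\rangle$ and $\langle p,p\rangle$. The Poisson bracket of an affine domain over $\mathbb C$ extends to its normalization [Ka].

Suppose that a prime divisor $E\subset\widetilde Y$ lies over $\pi(0)$.

*Case 1: $E$ is not $SL_2$-stable.* Then the image of $SL_2\cdot E$ contains a dense open subset of $Y$. The image of $\Lambda$ is Zariski dense in $Y$. The Gram determinant of $x,p$ is a nonzero element of $R$, since $n\ge2$. Hence there are linearly independent $x,p$ with $(x,p)\in\Lambda$, and complex numbers $(a,b)\ne(0,0)$, such that $\pi(ax+bp)=\pi(0)$.

The real and imaginary parts of $ax+bp$ again form a point of $\Lambda$. By Kempf–Ness this nonzero vector has a closed orbit, so invariants separate it from $0$. This is a contradiction.

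*Case 2: $E$ is $SL_2$-stable.* Since $\langle x,x\rangle$ vanishes on $E$, all three Hamiltonians do. At a general point of $E$, both $\widetilde Y$ and $E$ are smooth. Let $t$ be a local equation of $E$ there. Along $E$, the three Hamiltonian vector fields are multiples of $\{t,\cdot\}$, so general orbits in $E$ have dimension at most one.

Such orbits are complete, because their stabilizers contain Borel subgroups. As $E$ is affine, they are points. Thus $SL_2$ fixes $E$ pointwise. It also acts trivially on the normal line at a general point of $E$. By complete reducibility it acts trivially on the completed local ring there, and hence on $\widetilde Y$. This is false, since $\langle x,x\rangle\ne\langle p,p\rangle$ in $R$. ∎

**Proposition 6.** *The module $\widetilde R^k$ is the module of sections of $R^k$ over $Z_1$.*

*Proof.* By (2), the preimage $Y_1\subset Y$ of $Z_1$ is normal. By (1) and Lemma 5, applied to the slices with their fixed parts removed, $Y\setminus Y_1$ has codimension at least two. Hence $\widetilde R=\mathcal O(Y_1)$. ∎

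**Lemma 7.** *Every $b\in\widetilde R$ extends from the principal part to a continuous function on $\Lambda/K$.*

*Proof.* Let $F\subset\Lambda/K$ be the closed set lying over the strata of $V/K$ of codimension at least two. The function $b$ is regular on $Y_1$, so it is continuous off $F$. The fibres of $\Lambda/K\to V/K$ are the spaces $V_v/K_v$, of dimension $n$. So $F$ is semialgebraic of real dimension at most $2n-2$.

Identify $\Lambda/K$ with the normal variety $Z(\mathbb C)$ by the Kempf–Ness map, which is semialgebraic. If $O$ is a connected open subset, its smooth locus is a connected dense manifold of dimension $2n$. Hence $O\setminus F$ is connected and dense in $O$.

Now $b$ satisfies a monic equation with continuous coefficients. Fix $z\in F$, and choose small disjoint discs about the roots of that equation at $z$. For a small connected neighbourhood $O$ of $z$, the connected set $b(O\setminus F)$ lies in the union of these discs, hence in one of them. So $b$ has a limit at every point of $F$, and these limits give a continuous extension. ∎

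## 6. From polynomial to smooth tensors

Here $A=C^\infty(V)^K$ and $\mathcal S^k=\mathcal S^k(V/K)$. Choose homogeneous generators $f_1,\dots,f_l$ of $\mathbb R[V]^K$. For $I=(i_1,\dots,i_k)$ put
$$b_I=b(df_{i_1},\dots,df_{i_k}),\qquad d_I=\sum_\nu\deg f_{i_\nu}.$$
By the chain rule, (S1) holds if and only if all $b_I$ lie in $A$.

For $v\in V$, let $\widehat B_v$ be the completion of $B$ at $\pi(v)$. By Luna's theorem it equals $\mathbb C[[V_v]]^{K_v}$. Taylor expansion along the slice gives a $B$-algebra map $\tau_v:A\to\widehat B_v$. If $a=h(f_1,\dots,f_l)$, then $\tau_va$ is obtained by replacing $h$ by its Taylor series. So the Taylor series of $a$ on $V$ at $v$ is $\pi^*\tau_va$.

By the chain rule, each $b\in\mathcal S^k$ induces a continuous multiderivation $\widehat b_v$ of $\widehat B_v$ with
$$\widehat b_v(\tau_va_1,\dots,\tau_va_k)=\tau_v\big(b(da_1,\dots,da_k)\big).$$

**Proposition 8.** *We have $\mathcal S^k=A\cdot\widetilde R^k$.*

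*Proof. Step 1: $\widetilde R^k=\{b\in\mathcal S^k:\text{all }b_I\in B\}$.*

Let $b\in\widetilde R^k$. The functions $b_I$ are regular on $Z_1$, so they lie in $B$ by normality. Condition (S2) follows from (2).

Conversely, let $b\in\mathcal S^k$ with all $b_I\in B$. Then $b$ is a multiderivation of $B$, hence a regular tensor on the smooth variety $Z_1$. Each codimension-one stratum of $Z$ is irreducible and contains a real boundary point. Near that point the coefficients $b_{j\beta}$ are holomorphic in $(y,u)$. They are divisible by $u^{\lceil j/2\rceil}$ on a real half-space, hence also as holomorphic functions. By (2), $b$ is a section of the locally free sheaf $R^k|_{Z_1}$ in codimension one, and so on all of $Z_1$. Now apply Proposition 6.

*Step 2: $\widehat b_0\in\widehat B_0\cdot\widetilde R^k$ for every $b\in\mathcal S^k$.*

The space $\mathcal S^k$ is closed under $C^\infty$ convergence of the components $b_I$ on $V$. Indeed, the coefficients $b_{j\beta}$ then converge in $C^\infty$, and (S2) says that they vanish to order $2\lceil j/2\rceil$ along a fixed submanifold of $V$. The space $\mathcal S^k$ is also invariant under dilations, which replace $b_I(x)$ by $t^{-d_I}b_I(tx)$.

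Suppose $\widehat b_0\ne0$. Let $e$ be the least integer such that some $b_I$ has a nonzero Taylor term of degree $d_I+e$. As $t\to0^+$, the functions $t^{-e-d_I}b_I(tx)$ converge in $C^\infty$ to the Taylor terms of those degrees. These terms therefore define an element of $\mathcal S^k$. By Step 1 it lies in $\widetilde R^k$.

Subtract this element and repeat. This writes $\widehat b_0$ as a series of elements of $\widetilde R^k$ of increasing dilation weights. Since $\widetilde R^k$ is a finite graded $B$-module, the claim follows.

*Step 3.* Let $b^1,\dots,b^s$ generate $\widetilde R^k$ over $B$, and let $b\in\mathcal S^k$. Near $v\in V$, the space $V/K$ is identified with $V_v/K_v$. After multiplying by a cutoff function, we can apply Step 2 to this slice. Normalization commutes with étale base change, so $\widehat b_v\in\sum_j\widehat B_v\,b^j$.

The linear system
$$\sum_j a_j\,b^j_I=b_I\qquad\text{for all }I$$
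thus has a formal solution at every point of $V$. By Malgrange's theorem it has a smooth solution. Averaging over $K$ gives a solution with $a_j\in A$. ∎

## 7. Proofs of Theorems B and C

### The space $\mathcal S^k(X)$ is intrinsic

Call a curve $c:\mathbb R\to X$ smooth if $a\circ c$ is smooth for all $a\in A$. Its velocity is the functional $a\mapsto(a\circ c)'(0)$.

Work in a tube centred at $c(0)$, and write $V=V^K\oplus V'$. Along $c$, the squared norm on $V'$ is smooth, nonnegative and zero at $t=0$. So it is $O(t^2)$. The generating invariants of $V'$ have degree at least two, so they are $O(t^2)$ as well. The velocities at $c(0)$ therefore form a space of dimension $\dim V^K$, the dimension of the stratum. Hence diffeomorphisms preserve the dimensions of strata. In particular they preserve principal points and boundary points.

Given (S1), condition (S2) says that the pullback of $b$ under $u=s^2$ is smooth across $s=0$. A change of half-space coordinates has $u'=u\,h(y,u)$ with $h>0$. It lifts to the smooth coordinate change with $s'=s\sqrt{h(y,s^2)}$. So (S2) is independent of coordinates, and a diffeomorphism $X\to X'$ identifies $\mathcal S^k(X)$ with $\mathcal S^k(X')$.

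### Proof of Theorem B

An invariant smooth tensor clearly satisfies (S1). In a tube at a boundary point, its pullback under $u=s^2$ is its restriction to $T^*(\mathbb R^{n-1}\oplus\mathbb Re)\subset\Lambda$, which is smooth. So $\mathcal R^k\subset\mathcal S^k(X)$.

Let $b\in\mathcal S^k(X)$. Over a tube, Proposition 8 gives $b=\sum a_jb^j$ with $a_j$ smooth and $b^j\in\widetilde R^k$. By Lemma 7, $b$ extends continuously to $M$.

Under $(\star)$, Corollary 4 gives $\widetilde R=R$. So $b$ lifts to an invariant smooth tensor on each tube. An invariant partition of unity gives a global lift. ∎

### Proof of Theorem C

Take a tube $G'\times_{K'}V'$ in $Q'$, with image $O'\subset X'$, and put $O=\phi^{-1}(O')$. Choose generators $\sigma_1,\dots,\sigma_s$ of $\mathbb R[V'\times V']^{K'}$ that are homogeneous in $p$. They embed $M'|_{O'}$ as a closed subset of $\mathbb R^s$, and every smooth function on $M'|_{O'}$ is a smooth function of them.

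Each $\sigma_i$ lies in some $\mathcal S^k(O')$, so its pullback by the cotangent lift lies in $\mathcal S^k(O)$. By Theorem B these pullbacks extend continuously to $M|_O$. The resulting map to $\mathbb R^s$ takes values in the closed set $M'|_{O'}$, since it does so on a dense subset.

By density, these local extensions are unique and glue to a continuous map $\Phi:M\to M'$. The same construction for $\phi^{-1}$ gives its inverse.

If both actions satisfy $(\star)$, the pullbacks are smooth by Theorem B, so $\Phi$ is a diffeomorphism. It preserves brackets on the dense subset $T^*X_0$, hence everywhere. If $X$ has no boundary points, neither has $X'$, and both actions are mild.

It remains to treat the strata, for arbitrary proper actions. Each $a\in A$ gives a continuous section $da:X\to M$, and by continuity $\Phi$ respects these sections. Let $M^j$ be the closure of the set of all $da(x)$, where $a\in A$ and $x$ lies in a stratum of dimension at most $j$. Then $\Phi(M^j)=M'^j$.

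We claim that $M^j$ is the union of the symplectic strata of dimension at most $2j$. That union is closed. In a tube centred at $x$, the points $da(x)$ are the points $(0,p)$ with $p\in V^K$. They lie in a symplectic stratum of dimension $2\dim V^K$. This gives one inclusion.

For the other, an arbitrary point $(0,p)$ is the limit as $t\to0$ of the points $(tp,p)$. These lie in the same symplectic stratum as $(0,p)$. For $t\neq0$ they have the form $da(tp)$, with $a=|x|^2/2t$ near $tp$. This proves the claim.

The symplectic strata are the connected components of the sets $M^j\setminus M^{j-1}$, so $\Phi$ preserves them. ∎

## 8. Proof of Theorem A

The next lemma is a smooth version of the standard reflexivity of modules of covariants; compare [SV, §4.1].

**Lemma 9.** *Suppose that $V$ has trivial principal isotropy and that $V/K$ has no boundary points. Let $E$ be a $K$-module. Let $e_1,\dots,e_s$ be polynomial equivariant maps $V\to E$ whose complexifications span $E_{\mathbb C}$ at every point of $W_0$. Let $T:V\cap W_0\to E^*$ be equivariant. If each $a_j=\langle T,e_j\rangle$ extends smoothly to $V$, then so does $T$.*

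*Proof.* We first show that $W\setminus W_0$ has codimension at least two. By Luna's theorem, it suffices to prove this bound for the null cone of $V'_{\mathbb C}$, where $V'$ is an orthogonal representation whose orbit space has dimension at least two.

That null cone lies in the quadric $\langle z,z\rangle=0$. Choose orthonormal $x,p\in V'$ with $\mu(x,p)=0$. By Kempf–Ness, the points $x\pm ip$ are not in the null cone. Every irreducible component of the quadric contains one of them, since the quadric is irreducible unless $\dim V'=2$. This gives the bound.

Put $E'=\sum Be_j$. Since $W_0\to Z_0$ is a principal bundle, a $B$-linear map $E'\to B$ is given by an equivariant regular map $W_0\to E_{\mathbb C}^*$. By the codimension bound, that map is polynomial on $W$.

The $a_j$ satisfy all $B$-linear relations among the $e_j$. So for each $v\in V$, the rule $e_j\mapsto\tau_va_j$ defines an element of
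$$\operatorname{Hom}_B(E',\widehat B_v)=\widehat B_v\otimes_B\operatorname{Hom}_B(E',B),$$
where the equality holds by flatness. Thus the system $\langle T',e_j\rangle=a_j$ has a formal solution at every point. By Malgrange's theorem it has a smooth solution $T'$, which equals $T$ on $V\cap W_0$. ∎

Fix an invariant Riemannian metric on $Q$. In a tube at $q$, the restriction of $TQ$ to the slice is equivariantly $V\times U$, with $U=T_qQ$. Invariant tensors on the tube are therefore $K$-equivariant maps from $V$ to tensor powers of $U$ or $U^*$.

**(1) implies (2).** Let $\mathcal T^k$ be the module of invariant smooth symmetric covariant $k$-tensors on $Q$.

The module $L$ contains all compactly supported sections of the vector bundle $TQ_0/G\to X_0$. So an $A$-linear functional on $\operatorname{Sym}_A^kL$ is the same as an invariant symmetric tensor $T$ on $Q_0$ such that $T(\xi_1,\dots,\xi_k)$ extends smoothly for all $\xi_i\in L$.

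In each tube, apply Lemma 9 with $E=\operatorname{Sym}^kU$. For the $e_j$, take the $k$-fold products of generators of the polynomial equivariant maps $V\to U$. They span at each point of $W_0$, because the orbits there are closed and free. The lemma shows that $T$ extends smoothly. Hence $(\operatorname{Sym}^k_AL)^*=\mathcal T^k$.

Likewise, a functional on $\mathcal T^k$ is an invariant contravariant tensor on $Q_0$ that pairs smoothly with products of invariant one-forms. After lowering its indices with the metric, the preceding argument shows that it extends smoothly. So $(\mathcal T^k)^*=\mathcal P^k$, which proves (2).

**(2) implies (1).** Let $q$ lie over a principal point or a boundary point. Write its slice as $V^K\oplus V'$.

The polynomial equivariant maps $V'\to U$ form a finite torsion-free module over $\mathbb R$ or $\mathbb R[u]$, hence a free module. A basis has nonzero Gram determinant, so it is pointwise independent on a dense set. It is therefore also a basis of the smooth invariant vector fields on the tube.

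Using cutoff functions, we find $\chi\in A$ with $\chi(q)=1$ such that multiplication by $\chi$ on $L$ factors through a finite free module. The same then holds for multiplication by $\chi^2$ on $\operatorname{Sym}^2_AL$. So $\chi^2(\operatorname{Sym}^2_AL)^{**}$ lies in the image of $\operatorname{Sym}^2_AL$.

By (2), the inverse metric multiplied by $\chi^2$ is a sum of products of invariant vector fields. Their values must span $T_qQ$, so $G_q$ acts trivially on $T_qQ$. The action is isometric and effective and $Q$ is connected, so $G_q=1$. Thus the principal isotropy is trivial and there are no boundary points.

**The last assertion.** The real characters of $A$ are the points of $X$, by the usual argument with a proper function in $A$. So an isomorphism $(A,L)\cong(A',L')$ gives a diffeomorphism $X\to X'$ and an isomorphism of Atiyah algebroids over the principal strata. By [HPR], it gives a Poisson diffeomorphism $T^*Q_0/G\to T^*Q'_0/G'$. By (2), this map identifies $\mathcal P^k$ with $\mathcal P'^k$ for all $k$.

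Over a tube, $T^*Q/G=(V\times U^*)/K$. The generating invariants of $V\times U^*$ can be chosen homogeneous on the fibres, and they then agree locally over $X$ with elements of the $\mathcal P^k$. As in the proof of Theorem C, the map and its inverse extend smoothly. The extension is Poisson by density. ∎

**Example: the boundary hypothesis is needed.** Let $S^1$ act on $\mathbb C$ by rotations. Let $S^1\times\{\pm1\}$ act on $S^1\times\mathbb R$ by translation and reflection. Both actions have trivial principal isotropy. In both cases $A=C^\infty([0,\infty))$, and $L$ is free on two commuting generators with anchors $2u\partial_u$ and $0$. So the Lie–Rinehart algebras are isomorphic.

However, the Poisson structure of $T^*\mathbb C/S^1$ vanishes at exactly one point. That of the second quotient, $\mathbb R\times(\mathbb R^2/\pm1)$, vanishes along a line. So $(A,L)$ does not determine $T^*Q/G$ once boundary points are allowed.
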